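\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, mathtools}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bl}{{\boldsymbol{\ell}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
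\newcommand{\nil}{\mathrm{nil}}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\quo}{quo}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{\mathsf{GL}}

\begin{document}

\title[Convolution and cup product between arbitrary critical sets]{Convolution for quiver varieties and cup product between arbitrary critical sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The critical sets of the norm square of the moment map on the representations of a framed quiver are built from smaller quiver varieties. For adjacent critical sets and a class of quadratic relations, Wilkin showed that convolution via the Hecke correspondence is induced by a cup product on the Morse complex of the space of representations times a Grassmannian.

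We extend this to every pair of critical sets, remove the Grassmannian, and prove the converse: the coefficients of the cup product between two critical sets are exactly the convolutions with properly supported classes on their Hecke correspondence. For an arbitrary set of relations we determine which convolutions are induced in this way. Convolution with the virtual class always is, while convolution with the fundamental class need not be. For Nakajima quiver varieties all of them are, including the Heisenberg annihilation operators. The results hold with integer coefficients and torus equivariantly.

The proof needs no compactification of spaces of flow lines. It uses a canonical splitting of the Morse filtration, given by division by Euler classes, which commutes with restriction to a slice transverse to all of the strata.
\end{abstract}

\maketitle

\section{Introduction}

A perfect Morse function decomposes the cohomology of a space into the cohomology of its critical sets, but the decomposition does not respect products. Cup product with a fixed class becomes a triangular matrix. For a Morse-Bott-Smale function the off-diagonal entries are given by pullback and pushforward along compactified spaces of flow lines \cite{AustinBraam95}. When the critical sets are moduli spaces, one can hope to recognise these entries as operators from geometric representation theory.

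The example studied here is the function $\|\mu-\alpha\|^2$ on the space $M=\Rep(Q,\bv)$ of representations of a framed quiver, where $\mu$ is the moment map for the maximal compact subgroup of $G=G_\bv$ and $\alpha$ is Nakajima's stability parameter. The critical sets are labelled by dimension vectors $\bu\leq\bv$. The function is equivariantly perfect, so its Morse complex has zero differential. Up to shifts of degree, this complex is
\begin{equation}\label{eqn:complex}
\cC=\bigoplus_{\bu\leq\bv}\cC_\bu,\qquad \cC_\bu=H^*(\cM_\bu)\otimes H^*(BG_{\bv-\bu}),
\end{equation}
where $\cM_\bu$ is the moduli space of stable representations of dimension $\bu$. A splitting $\Psi:H_G^*(M)\to\cC$ of the Morse filtration (Definition \ref{def:splitting}) turns cup product with $\omega\in H_G^*(M)$ into a matrix with entries $c^\Psi(\omega)_{\bu\bl}:\cC_\bl\to\cC_\bu$. Removing the classifying spaces gives maps between the cohomology groups of the moduli spaces.

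\begin{definition}\label{def:coefficient}
Let $\beta\in H^*(BG_{\bv-\bl})$ and let $\lambda$ be a linear form on $H^*(BG_{\bv-\bu})$. The \emph{coefficient} $c^\Psi(\omega;\beta,\lambda)$ of the cup product is the composition
\[
H^*(\cM_\bl)\xrightarrow{\ \otimes\beta\ }\cC_\bl\xrightarrow{\ c^\Psi(\omega)_{\bu\bl}\ }\cC_\bu\xrightarrow{\ 1\otimes\lambda\ }H^*(\cM_\bu).
\]
\end{definition}

A second source of such maps is the \emph{Hecke correspondence} $\cB=\cB_{\bu\bl}$. It parametrises stable representations of dimension $\bl$ with a framed subrepresentation of dimension $\bu$, and has projections $\pi_u$ to $\cM_\bu$ and $\pi_\ell$ to $\cM_\bl$. We write $\cB^0\subset\cB^\nil\subset\cB$ for the loci where the edges act on the quotient by zero and nilpotently, respectively. A \emph{properly supported class} is a Borel-Moore homology class $\gamma$ on a closed subvariety of $\cB$ which is proper over $\cM_\bu$. It defines the convolution
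\begin{equation}\label{eqn:convolution}
\gamma\star\eta=(\pi_u)_*(\pi_\ell^*\eta\smallfrown\gamma).
\end{equation}

Wilkin related Hecke correspondences to flow lines in \cite{Wilkin17}, and compared the two kinds of map in \cite[Thm.~1.4]{Wilkin23}. That theorem concerns \emph{adjacent} critical sets, meaning that $\bl=\bu+\be_k$ for a vertex $k$, and complete quadratic relations which are fully restricted from those of a Nakajima quiver. It says that convolution with the fundamental class of the Hecke correspondence is induced by a cup product on the Morse complex of $M\times\Gr(\bu,\bl)$. Non-adjacent critical sets are left open there, since the method would require a compactification of the spaces of flow lines. They are needed for the divided powers of Nakajima's generators \cite{Nakajima01} and for all but the first of his Heisenberg operators \cite{Nakajima97}.

Our main result treats all pairs of critical sets and includes a converse. Throughout the paper, cohomology has coefficients in $\Z$ or $\C$, and may be taken equivariantly for a torus which rescales the edges. The \emph{canonical splitting} $\Phi$ is constructed in Section \ref{sec:splitting}.

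\begin{theorem}\label{thm:main}
Let $Q$ be any finite framed quiver and let $\bu<\bl\leq\bv$. The following conditions on a map $L:H^*(\cM_\bl)\to H^*(\cM_\bu)$ are equivalent.
\begin{enumerate}
\item $L$ is convolution with a properly supported class on $\cB_{\bu\bl}$.
\item $L$ is a coefficient $c^\Phi(\omega;\beta,\lambda)$ of the cup product on the Morse complex of $\Rep(Q,\bv)$.
\item There exist $\omega$ and $\lambda$ such that $L=c^\Psi(\omega;1,\lambda)$ for every splitting $\Psi$.
\end{enumerate}
Each such map is convolution with a unique class in $H^{BM}_*(\cB^\nil_{\bu\bl})$.
\end{theorem}

Thus the cup product determines the whole Borel-Moore homology of $\cB^\nil$, together with its action by convolution. The entries $c^\Phi(\omega)_{\bu\bl}$ with $\bu\not\leq\bl$ are zero (Theorem \ref{thm:cup-is-convolution}).

Now let $\cR$ be a finite set of relations. It cuts out subvarieties $\cM_\bu(\cR)$, $\cM_\bl(\cR)$, $\cB(\cR)$ and $\cB^0(\cR)$, which may be singular, and we write $\iota$ for their inclusions. Classes in the image of $\iota^*$, and their cap products with the fundamental class, are called \emph{tautological}. For a properly supported class $\gamma$ on $\cB(\cR)$, formula \eqref{eqn:convolution} defines a map $H^*(\cM_\bl(\cR))\to H_*^{BM}(\cM_\bu(\cR))$. As in \cite{Wilkin23}, we compare it with the ambient cup product by restriction. We say that it is \emph{induced by cup product} if there exist $\omega\in H_G^*(M)$ and $\lambda$ such that
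\begin{equation}\label{eqn:induced}
\gamma\star\iota^*\eta=\iota^*\big(c^\Psi(\omega;1,\lambda)\eta\big)\smallfrown[\cM_\bu(\cR)]
\end{equation}
for all $\eta\in H^*(\cM_\bl)$ and all splittings $\Psi$.

\begin{theorem}\label{thm:relations}
Let $\cR$ be any finite set of relations and let $\bu<\bl\leq\bv$.
\begin{enumerate}
\item Convolution with a properly supported class on $\cB(\cR)$ is induced by cup product if and only if it takes tautological classes to tautological classes.
\item Convolution with the virtual class of $\cB^0(\cR)$ is always induced by cup product. When $\bv=\bl$ one can use the explicit polynomial $\omega$ of \eqref{eqn:explicit}.
\item For Nakajima quiver varieties, with or without loops, convolution with every properly supported class on $\cB(\cR)$ is induced by cup product.
\end{enumerate}
\end{theorem}

In Wilkin's setting the virtual class is the fundamental class, so part (2) extends his theorem, and Remark \ref{rem:Wilkin-class} explains how his cohomology class appears here. For general relations the virtual class cannot be replaced by the fundamental class. Example \ref{ex:quadric} shows this with quadratic relations, adjacent critical sets and smooth projective moduli spaces. The convolution in that example is recovered instead from the Morse filtration of the singular space $\Rep(Q,\bv,\cR)$, by a general result (Theorem \ref{thm:singular}) which applies to all algebraic cycles, tautological or not.

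\begin{remark}
As in \cite{Wilkin23}, we only use Nakajima's stability parameter, and the operators that we obtain lower the dimension vector. The raising operators on ordinary homology are their transposes. Also, \eqref{eqn:induced} only describes convolution on tautological classes. For Nakajima quiver varieties every class is tautological, by a theorem of McGerty and Nevins \cite{McGertyNevins18}.
\end{remark}

The closest work other than \cite{Wilkin23} is that of Engleman \cite{Engleman26} on rank two Higgs bundles. In that Morse-Bott setting, he identifies the coefficients of the powers of a degree two class with Hecke operators on symmetric products of a curve, including those between non-adjacent critical sets. Maulik and Okounkov \cite{MaulikOkounkov19} obtain Lie algebra operators from the off-diagonal part of multiplication by a divisor for a different filtration, which comes from a torus action on a quiver variety.

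Several of our tools have earlier sources. The splitting $\Phi$ extends the division by the Euler class in one variable used in \cite[Sec.~7]{Wilkin23}. It is similar in spirit to the degree conditions that define stable envelopes \cite{MaulikOkounkov19}, \cite{AganagicOkounkov17}, and other right inverses of the Kirwan map are constructed in \cite{Bellmunt16}. We treat symmetric polynomials as exterior powers following Laksov and Thorup \cite{LaksovThorup07}. Residue formulas for pushforwards of tautological classes are familiar from \cite{JeffreyKirwan95} and, for Hecke operators, from \cite{Negut15}. The charts in Section \ref{sec:BM} are those of Reineke and Engel \cite{Reineke05}, \cite{EngelReineke09}; see also \cite{Minddal26} for nested noncommutative Hilbert schemes.

{\bf Organisation of the paper.} Section \ref{sec:background} describes the strata and the Hecke correspondences, and collects the facts that we need about symmetric polynomials. Section \ref{sec:splitting} constructs the canonical splitting, and Section \ref{sec:transversality} shows that it commutes with restriction to a transverse slice. In Section \ref{sec:BM} we identify Borel-Moore classes on $\cB^\nil$ with linear forms on $H^*(\cB)$. Section \ref{sec:cup-is-convolution} shows that every coefficient of the cup product is a convolution. Section \ref{sec:convolution-is-cup} proves the reverse statement and the results for quivers with relations.

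\section{Background}\label{sec:background}

This section fixes the notation and recalls the description of the Morse strata from \cite{Reineke03} and \cite{HaradaWilkin11}.

\subsection{Framed representations}

Let $Q$ be a finite quiver with vertices $I\sqcup\{\infty\}$, edges $\mathcal{E}$ and head and tail maps $h,t$. Let $\T$ be an algebraic torus, possibly trivial, with a character $\chi_a$ for each edge $a$. For vector spaces $V,W$ graded by the vertices, put
\[
\Hom^0(V,W)=\bigoplus_{i\in I}\Hom(V_i,W_i),\qquad \Hom^1(V,W)=\bigoplus_{a\in\mathcal{E}}\Hom(V_{t(a)},W_{h(a)})\otimes\chi_a .
\]
We call $V$ \emph{framed} if $V_\infty=\C$ and \emph{unframed} if $V_\infty=0$. Its dimension vector is $\bv=(\dim V_i)_{i\in I}$, and $|\bv|=\sum_i v_i$. We write $\bu<\bv$ if $u_i\leq v_i$ for all $i$ and $\bu\neq\bv$. For framed $V$, the group $G=G_\bv=\prod_{i\in I}\GL(V_i)$ acts on $M=\Rep(Q,\bv)=\Hom^1(V,V)$. Framings of higher rank reduce to this case by \cite{Crawley01}.

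All cohomology and Borel-Moore homology groups are $\T$-equivariant and all supports are $\T$-invariant, although $\T$ is omitted from the notation. Let $A=H^*(B\T)$. Tensor products and linear forms are over $A$ unless we say otherwise. The cohomology of a $\T$-variety is a finitely generated $A$-module. On a smooth variety we identify it with Borel-Moore homology by Poincar\'e duality.

Let $\cP$ be the set of paths which end at $\infty$ and use no edge with tail $\infty$, including the trivial path. We write $qa$ for the edge $a$ followed by the path $q$. Given $x\in M$, each $p\in\cP$ defines a linear form $x_p$ on $V_{t(p)}$. The largest unframed subrepresentation $N=N(x)$ of $x$ is given by
\begin{equation}\label{eqn:N}
N_i=\bigcap_{p\in\cP,\ t(p)=i}\ker x_p .
\end{equation}
The representation $x$ is \emph{stable} if $N=0$. This is stability for the parameter $\alpha$ with $\alpha_i=1$ for $i\in I$ and $\alpha_\infty=-|\bv|$. The group acts freely on the stable locus, and the quotient $\cM_\bv$ is smooth and is projective over the affine quotient \cite{King94}. We put $F_\bv=H^*(\cM_\bv)$.

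Let $U_i$ be the tautological bundles on $\cM_\bu$. For $i\in I$, a vector in $U_i$ which is killed by every edge spans an unframed subrepresentation, so it is zero. Therefore
\begin{equation}\label{eqn:E}
E_i=\coker\Big(U_i\longrightarrow\bigoplus_{t(a)=i}U_{h(a)}\otimes\chi_a\Big)
\end{equation}
is a vector bundle on $\cM_\bu$, whose rank we denote by $r_i$. For any bundle $E$ of rank $r$ let $P_E(z)=\sum_j c_j(E)z^{r-j}$, and let $P^\bu=(P_{E_i})_{i\in I}$.

For a ring $R$ and a dimension vector $\bd$, let $R\langle\bd\rangle$ be the ring of polynomials over $R$ in variables $z_{i,1},\dots,z_{i,d_i}$ ($i\in I$) which are symmetric in the variables belonging to each vertex. Then $\Lambda_\bd:=A\langle\bd\rangle$ is the ring written $H^*(BG_\bd)$ in the introduction. For a tuple $P=(P_i)$ of monic polynomials in $R[z]$, put
\[
e_P=\prod_{i,j}P_i(z_{i,j})\in R\langle\bd\rangle .
\]

\subsection{The Morse strata}

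The Harder-Narasimhan filtration of $x$ is $0\subset N(x)\subset V$. The Morse strata of $\|\mu-\alpha\|^2$ are the Harder-Narasimhan strata \cite{HaradaWilkin11}, so they are the nonempty sets among
\[
S_\bu=\{x\in M\mid \dim V/N(x)=\bu\}.
\]
Each has the same equivariant cohomology as its critical set. We call $|\bv-\bu|$ the \emph{level} of $S_\bu$. The critical value is an increasing function of the level, so the Morse filtration consists of the unions $M_n$ of the strata of level at most $n$. By \eqref{eqn:N} each function $\dim N_i(x)$ is upper semicontinuous. Hence $M_n$ is open, and each stratum of level $n$ is closed in $M_n$.

\begin{lemma}\label{lem:strata}
The stratum $S_\bu$ is smooth and $H_G^*(S_\bu)=F_\bu\langle\bv-\bu\rangle=\cC_\bu$, where $F_\bu$ is pulled back by $x\mapsto V/N$ and the variables are the Chern roots of the bundles $N_i^*$. The normal space at $x$ is the cokernel of the infinitesimal action
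\begin{equation}\label{eqn:normal}
\Hom^0(N,V/N)\longrightarrow\Hom^1(N,V/N),
\end{equation}
and the Euler class of the normal bundle is $e_\bu:=e_{P^\bu}$.
\end{lemma}

\begin{proof}
Fix $N$, with stabiliser $G_N$, and let $S'$ be the set of representations which preserve $N$ and are stable on $V/N$. Then $S_\bu=G\times_{G_N}S'$ by \cite[Sec.~3]{Reineke03}. The normal space of $S'$ in $M$ is $\Hom^1(N,V/N)$ and the tangent space of $G/G_N$ is $\Hom^0(N,V/N)$, which gives \eqref{eqn:normal}. The space $S'$ is a vector bundle over $\Rep(Q,\bu)^{st}\times\{0\}$, and $G_N$ retracts onto $G_\bu\times G_{\bv-\bu}$, which gives the cohomology. On $\Rep(Q,\bu)^{st}\times\{0\}$ the cokernel of \eqref{eqn:normal} is $\bigoplus_i\Hom(N_i,E_i)$, whose Euler class is $e_{P^\bu}$.
\end{proof}

We write $\phi|_\bu\in\cC_\bu$ for the restriction of $\phi\in H_G^*(M)$ to $S_\bu$.

\subsection{Hecke correspondences}

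Let $\bu\leq\bl$ and $\bd=\bl-\bu$. Fix framed spaces $U\subset W$ of dimensions $\bu$ and $\bl$. The Hecke correspondence $\cB=\cB_{\bu\bl}$ is the quotient of the set of stable representations on $W$ which preserve $U$ by the stabiliser of $U$ in $G_\bl$. It is a smooth closed subvariety of a product of Grassmann bundles over $\cM_\bl$. A framed subrepresentation of a stable representation is stable, so $\pi_u$ is well defined. Let $D=W/U$ be the tautological unframed representation on $\cB$. Then $\cB^0$ is the locus where every edge acts on $D$ by zero, and $\cB^\nil$ is the locus where every sufficiently long path does.

\begin{lemma}\label{lem:B0}
The variety $\cB^0$ is the fibre product over $\cM_\bu$ of the Grassmann bundles $\Gr(d_i,E_i)$, and $D_i$ is the tautological subbundle of $E_i$.
\end{lemma}

\begin{proof}
If the edges act on $D$ by zero, then an extension of $D$ by $U$ is an element of $\Hom^1(D,U)/\Hom^0(D,U)$, that is, a collection of maps $D_i\to E_i$. An unframed subrepresentation of the extension meets $U$ trivially, so it embeds in $D$ and is killed by every edge. A nonzero one exists if and only if some $D_i\to E_i$ has a kernel.
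\end{proof}

\subsection{Division and residues for symmetric polynomials}

Let $R$ be a commutative ring, and put $\Delta=\prod_{j<k}(z_j-z_k)$. The map
\[
f_1\wedge\dots\wedge f_d\longmapsto \det\big(f_j(z_k)\big)/\Delta
\]
takes the monomial basis of $\bigwedge^d_R R[z]$ to the basis of Schur polynomials. We use it to identify $R\langle\bd\rangle$ with the tensor product over $R$ of the modules $\bigwedge^{d_i}_RR[z]$.

For a monic polynomial $P$, let $q_P(f)$ be the quotient in the Euclidean division of $f$ by $P$, and let $\res$ denote the coefficient of $z^{-1}$ in $R((z^{-1}))$. Define
\begin{align*}
\quo_P(f_1\wedge\dots\wedge f_d)&=q_P(f_1)\wedge\dots\wedge q_P(f_d),\\
\Res_P(f_1\wedge\dots\wedge f_d)&=\det\big(\res(z^{k-1}f_j/P)\big)_{1\leq j,k\leq d}.
\end{align*}
For a tuple $P=(P_i)$, the tensor products of these are $R$-linear maps
\[
\quo_P:R\langle\bd\rangle\to R\langle\bd\rangle,\qquad \Res_P:R\langle\bd\rangle\to R .
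\]
Both commute with any change of rings $R\to R'$. Tuples are multiplied componentwise, and a single polynomial $g$ stands for the constant tuple.

\begin{lemma}\label{lem:algebra}
Let $P$ and $P'$ be tuples of monic polynomials and let $\psi\in R\langle\bd\rangle$.
\begin{enumerate}
\item We have $\quo_{PP'}(e_{P'}\psi)=\quo_P\psi$ and $\Res_{PP'}(e_{P'}\psi)=\Res_P\psi$. In particular, $\quo_P(e_P\psi)=\psi$.
\item The constant term of $\quo_P\psi$ is $\Res_{P^+}\psi$, where $P_i^+=z^{d_i}P_i$.
\item The kernel $K_P$ of $R\langle\bd\rangle\to\bigotimes_i\bigwedge^{d_i}(R[z]/P_i)$ is an ideal on which $\Res_P$ vanishes. The form $(\kappa,\psi)\mapsto\Res_P(\kappa\psi)$ is a perfect pairing on the finite free $R$-module $R\langle\bd\rangle/K_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat one vertex. Part (1) holds because multiplication by $e_{P'}$ multiplies each factor $f_j$ by $P'$.

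The form $\Res_{z^d}$ takes the value $1$ on the Schur polynomial $1$ and vanishes on all the others, so it is the constant term. Since $f/P-q_P(f)$ lies in $z^{-1}R[[z^{-1}]]$, we have $\res(z^{k-1-d}q_P(f))=\res(z^{k-1-d}f/P)$ for $k\leq d$. This proves (2).

For (3), let $\kappa=h_1\wedge\dots\wedge h_d$ and $\psi=f_1\wedge\dots\wedge f_d$, and put $\epsilon=(-1)^{d(d-1)/2}$. By definition, $\Res_P(\kappa\psi)$ is the residue in all $d$ variables of $\kappa\det(f_j(z_k))\prod_kz_k^{k-1}/e_P$. Summing over permutations of the variables shows that $d!\Res_P(\kappa\psi)$ is the residue of $\epsilon\det(h_j(z_k))\det(f_j(z_k))/e_P$. Expanding the two determinants gives
\[
\Res_P(\kappa\psi)=\epsilon\det\big(\res(h_jf_k/P)\big).
\]
Here $d!$ may be cancelled, because it is enough to prove the identity when the coefficients of $P$, $h_j$ and $f_j$ are indeterminates over $\Z$. The form $\res(hf/P)$ descends to $R[z]/P$. It is perfect there, since its matrix in the monomial basis has ones on the antidiagonal and zeros above it. Hence its $d$-th exterior power is perfect. It follows that $K_P$ is the radical of the form $\Res_P(\kappa\psi)$, which is an ideal contained in the kernel of $\Res_P$.
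\end{proof}

The next lemma will allow us to use a linear form $\lambda$ which is defined over $A$.

\begin{lemma}\label{lem:represent}
Let $R$ be an $A$-algebra and let $\rho:R\langle\bd\rangle\to R'$ be a homomorphism of commutative $A$-algebras, where $R'$ is a finitely generated $A$-module. Then there is a monic polynomial $g\in A[z]$ such that every $R$-linear map $\Theta:R\langle\bd\rangle\to R$ which vanishes on $\ker\rho$ has the form $\Theta(\psi)=\Res_g(\kappa\psi)$ for some $\kappa\in R\langle\bd\rangle$.
\end{lemma}

\begin{proof}
Let $m_i(z)=\prod_j(z-z_{i,j})$. Each ring $R'[z]/\rho(m_i)$ is a finitely generated $A$-module, so its element $z$ is integral over $A$. Hence there is a monic $g\in A[z]$ divisible by every $\rho(m_i)$. By Lemma \ref{lem:algebra}(3) it suffices to show that $K_g\subset\ker\rho$.

The ideal $K_g$ is spanned by tensors which at some vertex $i$ have the form $gf_1\wedge f_2\wedge\dots\wedge f_{d_i}$. Let $\sum_k a_kz^k$ be the remainder of $g$ modulo $m_i$. Then $a_k\in\ker\rho$, and $g(z_{i,j})=\sum_ka_kz_{i,j}^k$ for all $j$. Linearity of the determinant in its first row gives
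\[
gf_1\wedge f_2\wedge\dots\wedge f_{d_i}=\sum_ka_k\cdot(z^kf_1\wedge f_2\wedge\dots\wedge f_{d_i})\in\ker\rho. \qedhere
\]
\end{proof}

Finally, we recall the Gysin formula for the bundle $\Gr(d,E)$ of $d$-planes $D$ in a bundle of rank $r$ (see \cite[Sec.~14.2]{Fulton98} or \cite{DarondeauPragacz17}). The pushforward of the Schur class $s_\nu(D^*)$ is $\det(\sigma_{\nu_j-(r-d)-j+k})$, where $\sum_m\sigma_m=c(E)^{-1}$. Since $1/P_E=\sum_m\sigma_mz^{-r-m}$, this is $\Res_{P_E}(s_\nu)$. If $d>r$ then the bundle is empty, and $\Res_{P_E}=0$ by Lemma \ref{lem:algebra}(3). Lemma \ref{lem:B0} therefore gives
\begin{equation}\label{eqn:Gysin}
(\pi_u)_*\big(\psi(D^*)\smallfrown[\cB^0]\big)=\Res_{P^\bu}\psi\qquad\text{for }\psi\in F_\bu\langle\bd\rangle .
\end{equation}

\section{A canonical splitting of the Morse filtration}\label{sec:splitting}

Atiyah and Bott \cite{AtiyahBott83} and Kirwan \cite{Kirwan84} prove that a stratification is perfect by showing that multiplication by each Euler class is injective. In this section we use the explicit left inverse $\quo$ to obtain a splitting as well. The argument is needed twice, so we give it in general form.

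\begin{lemma}\label{lem:general-splitting}
Let a linear algebraic group $\Gamma$ act on a smooth variety $X$, preserving open subsets $\emptyset=X_{-1}\subset X_0\subset\dots\subset X_m=X$. Suppose that $X_n\setminus X_{n-1}$ is a finite disjoint union of smooth invariant closed subvarieties of $X_n$, called the strata of level $n$. For each stratum $S$, with normal Euler class $e_S$, let $q_S$ be an additive endomorphism of $H_\Gamma^*(S)$ such that $q_S(e_S\zeta)=\zeta$ for all $\zeta$.
\begin{enumerate}
\item The restrictions $H_\Gamma^*(X)\to H_\Gamma^*(X_n)$ are surjective, and the map $\phi\mapsto(q_S(\phi|_S))_S$ is an isomorphism $H_\Gamma^*(X)\to\bigoplus_SH_\Gamma^*(S)$.
\item A class $\phi$ vanishes on $X_{n-1}$ if and only if $q_S(\phi|_S)=0$ for all $S$ of level less than $n$. In that case $\phi|_S=e_S\,q_S(\phi|_S)$ for all $S$ of level $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
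The Gysin map of a stratum $S$ of level $n$, followed by restriction to $S$, is multiplication by $e_S$. Its restriction to any other stratum of $X_n$ is zero. Since $e_S$ is not a zero divisor, we get short exact sequences
\[
0\longrightarrow\bigoplus_{S\text{ of level }n}H_\Gamma^*(S)\longrightarrow H_\Gamma^*(X_n)\longrightarrow H_\Gamma^*(X_{n-1})\longrightarrow0 .
\]
The map $\phi\mapsto(q_S(\phi|_S))_{S\text{ of level }n}$ is a left inverse of the first arrow. By induction, the isomorphism in (1) holds for every $X_n$. The first claim in (2) is its injectivity for $X_{n-1}$, and the second follows from exactness.
\end{proof}

\begin{definition}\label{def:splitting}
A \emph{splitting} is an $A$-linear isomorphism $\Psi:H_G^*(M)\to\cC$ which respects the Morse filtration and induces the Thom isomorphisms on its graded pieces. Explicitly, if $\phi$ vanishes on $M_{n-1}$, then $\Psi(\phi)_\bu=0$ for $|\bv-\bu|<n$ and $e_\bu\Psi(\phi)_\bu=\phi|_\bu$ for $|\bv-\bu|=n$. The entries of the cup product with $\omega$ are
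\[
c^\Psi(\omega)_{\bu\bl}(\zeta)=\Psi\big(\omega\smallsmile\Psi^{-1}(\zeta)\big)_\bu,\qquad\zeta\in\cC_\bl .
\]
\end{definition}

\begin{proposition}\label{prop:canonical}
The formula $\Phi(\phi)_\bu=\quo_{P^\bu}(\phi|_\bu)$ defines a splitting. Moreover, for any splitting $\Psi$ and any $\zeta\in\cC_\bl$ we have
\begin{equation}\label{eqn:lift}
\Psi^{-1}(\zeta)|_\bl=e_\bl\,\zeta .
\end{equation}
\end{proposition}

\begin{proof}
The map $\quo_{P^\bu}$ is defined over the even part of $F_\bu$, which is commutative, and we extend it linearly. The first claim then follows from Lemmas \ref{lem:strata}, \ref{lem:algebra}(1) and \ref{lem:general-splitting}.

Let $\phi=\Psi^{-1}(\zeta)$. Suppose that $\phi$ vanishes on $M_{n-1}$ for some $n<|\bv-\bl|$. Then it vanishes on the strata of level $n$ by Definition \ref{def:splitting}, and hence on $M_n$ by Lemma \ref{lem:general-splitting}(2). By induction it vanishes on $M_{|\bv-\bl|-1}$, and Definition \ref{def:splitting} gives \eqref{eqn:lift}.
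\end{proof}

We call $\Phi$ the \emph{canonical splitting}. Its component at $\bu=\bv$ is restriction to the stable locus. This recovers the known facts that $F_\bv$ is generated by the Chern classes of the tautological bundles, hence is commutative, and that it is a direct summand of the free $A$-module $H_G^*(M)=\Lambda_\bv$.

\section{Using transversality to localise the cup product}\label{sec:transversality}

In this section we replace the unstable set of the upper critical set by a larger slice which is transverse to every stratum. The slice then has a splitting of its own, and this is linear over the cohomology of the upper moduli space.

Fix a framed subspace $U\subset V$ of dimension $\bu$, with stabiliser $G_U\subset G$, and define
\[
Y=\{x\in M\mid x\text{ preserves }U\text{ and }x|_U\text{ is stable}\}.
\]
This is a vector bundle over $\Rep(Q,\bu)^{st}$. As in Lemma \ref{lem:strata}, we get $H_{G_U}^*(Y)=F_\bu\langle\bv-\bu\rangle=\cC_\bu$, where the variables are now the Chern roots of $(V/U)^*$. Both identifications with $\cC_\bu$ are given by restriction to $\Rep(Q,\bu)^{st}\times\{0\}$, and so
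\begin{equation}\label{eqn:Y-equals-u}
\phi|_Y=\phi|_\bu\qquad\text{for all }\phi\in H_G^*(M).
\end{equation}

\begin{lemma}\label{lem:transverse}
The variety $Y$ is transverse to every stratum $S_\bl$, and $Y\cap S_\bl$ is empty unless $\bu\leq\bl$. If $\bu\leq\bl$ then
\[
H_{G_U}^*(Y\cap S_\bl)=H^*(\cB_{\bu\bl})\langle\bv-\bl\rangle ,
\]
and the restriction map from $H_G^*(S_\bl)=F_\bl\langle\bv-\bl\rangle$ applies $\pi_\ell^*$ to the coefficients.
\end{lemma}

\begin{proof}
Let $x\in Y\cap S_\bl$ and $N=N(x)$. Since $x|_U$ is stable, we have $N\cap U=0$. Thus $U$ embeds in $V/N$, which gives $\bu\leq\bl$. Also $N$ embeds in $V/U$, so the subspace $\Hom^1(V/U,V)$ of $T_xY$ maps onto $\Hom^1(N,V/N)$. By \eqref{eqn:normal}, this proves transversality.

The group $G_U$ acts transitively on the unframed subspaces $N$ of dimension $\bv-\bl$ with $N\cap U=0$. Fix one of them, together with a complement $W\supset U$. Then $Y\cap S_\bl=G_U\times_{G_U\cap G_N}Y'$, where $Y'$ consists of the representations which preserve $U$ and $N$ and are stable on $V/N\cong W$. In block form,
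\[
Y'=\{\text{stable representations on $W$ which preserve $U$}\}\times\Hom^1(V/U,N).
\]
The group $G_U\cap G_N$ retracts onto the product of $G_{\bv-\bl}$ with the stabiliser of $U$ in $G_\bl$. This gives the stated cohomology ring, in which $H^*(\cB_{\bu\bl})$ is pulled back by $x\mapsto(U\subset V/N)$ and the variables are the Chern roots of $N^*$. The last claim follows by comparison with Lemma \ref{lem:strata}.
\end{proof}

\begin{remark}
The variety $Y$ contains the negative slices of \cite{Wilkin17} at the critical points whose framed summand is $U$. In \cite[Sec.~2.6]{Wilkin23}, the failure of transversality for the unstable set is measured by the space $\Hom^1(N,W/U)$. These directions deform the representation on $V/U$, so they are tangent to $Y$.
\end{remark}

\begin{proposition}\label{prop:local-splitting}
The formula $\Phi_Y(\psi)_\bl=\quo_{\pi_\ell^*P^\bl}(\psi|_{Y\cap S_\bl})$ defines an isomorphism of $F_\bu$-modules
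\[
\Phi_Y:\cC_\bu=H^*_{G_U}(Y)\longrightarrow\bigoplus_{\bu\leq\bl\leq\bv}H^*(\cB_{\bu\bl})\langle\bv-\bl\rangle ,
\]
and $\Phi_Y(\phi|_\bu)_\bl=\pi_\ell^*\Phi(\phi)_\bl$ for all $\phi\in H_G^*(M)$.
\end{proposition}

\begin{proof}
By transversality, $Y\cap S_\bl$ is smooth and its normal Euler class in $Y$ is $\pi_\ell^*e_\bl$. Hence Lemma \ref{lem:general-splitting} applies to the filtration $Y\cap M_n$, and $\Phi_Y$ is bijective. The restriction to $Y\cap S_\bl$ is $F_\bu$-linear, because on both spaces $F_\bu$ is pulled back by $x\mapsto x|_U$. The map $\quo$ is linear over $H^*(\cB_{\bu\bl})$, so $\Phi_Y$ is $F_\bu$-linear. The last claim follows from \eqref{eqn:Y-equals-u} and Lemma \ref{lem:transverse}, since $\quo$ commutes with change of rings.
\end{proof}

Taking $\bv=\bl$ shows that $H^*(\cB_{\bu\bl})$ is generated as an $F_\bu$-algebra by the Chern classes of the bundles $D_i$. Since $c(D_i)=c(W_i)/c(U_i)$, we obtain the following.

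\begin{corollary}\label{cor:generation}
The ring $H^*(\cB_{\bu\bl})$ is commutative, and is spanned over $F_\bu$ by $\pi_\ell^*F_\bl$.
\end{corollary}

\section{The Borel-Moore homology of the Hecke correspondence}\label{sec:BM}

Fix $\bu\leq\bl$ with $\cM_\bu$ nonempty, and put $\bd=\bl-\bu$. By the projection formula, a properly supported class $\gamma$ on $\cB=\cB_{\bu\bl}$ defines an $F_\bu$-linear map
\[
\theta_\gamma:H^*(\cB)\to F_\bu,\qquad\theta_\gamma(b)=(\pi_u)_*(b\smallfrown\gamma),
\]
and $\gamma\star\eta=\theta_\gamma(\pi_\ell^*\eta)$. The aim of this section is to show that every $F_\bu$-linear map arises in this way. The first step is to describe the fibres of $\pi_u$.

Let $Q'$ be the quiver which has the same edges as $Q$ between the vertices of $I$, has $r_i$ edges from $i$ to $\infty$, and has no edges with tail $\infty$. Let $\cN$ be its moduli space of stable representations of dimension $\bd$, and let $\cN^\nil\subset\cN$ be the nilpotent locus.

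\begin{lemma}\label{lem:locally-trivial}
The pair $(\cB,\cB^\nil)$ is a Zariski locally trivial fibre bundle over $\cM_\bu$ with fibre $(\cN,\cN^\nil)$. On each fibre, the bundles $D_i$ restrict to the tautological bundles.
\end{lemma}

\begin{proof}
Call a finite set $\cT\subset\cP$ a \emph{tree} if it contains the trivial path and if $qa\in\cT$ implies $q\in\cT$. Let $O_\cT\subset\cM_\bu$ be the open set of representations $x'$ for which $(x'_p)_{p\in\cT}$ is a basis of $U^*$. These sets cover $\cM_\bu$. Indeed, take a maximal tree for which the forms $x'_p$ are independent. Their span is preserved by composition with each $x'_a$ with $t(a)\in I$. It therefore contains $x'_p$ for all $p\in\cP$, and so it equals $U^*$ by stability.

Let $(U\subset W,x)$ be a point of $\cB$ over $x'\in O_\cT$. The common kernel of the forms $x_p$, for $p\in\cT$, is a graded complement to $U$, which we identify with $D$. With respect to any decomposition $W=U\oplus D$, write
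\[
x=\begin{pmatrix}x'&y\\0&x''\end{pmatrix},\qquad\text{so that}\qquad x_{qa}|_D=x'_qy_a+(x_q|_D)\,x''_a .
\]
By induction on the length of a path, $D$ is the complement just defined if and only if $x'_qy_a=0$ for all $qa\in\cT$. The forms $x'_q$ with $q\in\cT$ are a basis. Hence such a $y$ is equivalent to a free choice of the linear forms $x'_qy_a$ on $D_{t(a)}$, for $q\in\cT$ and $qa\in\cP\setminus\cT$. At the vertex $i$ the number of these forms is $\sum_{t(a)=i}\dim U_{h(a)}-u_i=r_i$. Thus $(x'',y)$ is a representation of $Q'$.

By \eqref{eqn:N} we have $N(x)\subset D$, so $N(x)$ is the largest $x''$-invariant graded subspace of $\ker y$. Therefore $x$ is stable if and only if $(x'',y)$ is stable. These constructions work in families. They give an isomorphism $\pi_u^{-1}(O_\cT)\cong O_\cT\times\cN$ which preserves the representation $(D,x'')$.
\end{proof}

\begin{proposition}\label{prop:duality}
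The variety $\cB^\nil$ is proper over $\cM_\bu$. The $F_\bu$-module $H^*(\cB)$ is free of finite rank and restricts isomorphically to $H^*(\cB^\nil)$. The map $\gamma\mapsto\theta_\gamma$ is an isomorphism
\[
H_*^{BM}(\cB^\nil)\longrightarrow\Hom_{F_\bu}\big(H^*(\cB),F_\bu\big),
\]
and $\gamma$ is determined by the map $\eta\mapsto\gamma\star\eta$.
\end{proposition}

\begin{proof}
We first study the fibre, in non-equivariant cohomology. Since no edge of $Q'$ leaves $\infty$, the locus $\cN^\nil$ is the fibre over the origin of the projective map from $\cN$ to the affine quotient. Hence it is compact, and $\cB^\nil$ is proper over $\cM_\bu$ by Lemma \ref{lem:locally-trivial}. Rescaling all edges contracts the affine quotient to the origin. By properness, $\cN^\nil$ therefore has a basis of neighbourhoods whose inclusions into $\cN$ are homotopy equivalences, and so $H^*(\cN)\cong H^*(\cN^\nil)$. By Proposition \ref{prop:canonical} for $Q'$ and the trivial torus, this group is free of finite rank and is generated as a ring by the Chern classes of the tautological bundles.

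Choose homogeneous polynomials $b_1,\dots,b_m$ in the Chern classes of the $D_i$ which give a basis of $H^*(\cN)$. By the Leray-Hirsch theorem they form an $F_\bu$-basis of both $H^*(\cB)$ and $H^*(\cB^\nil)$. We must show that
\begin{equation}\label{eqn:duality}
H^{BM}_*(\cB^\nil)\longrightarrow H_*^{BM}(\cM_\bu)^{\oplus m},\qquad\gamma\longmapsto\big((\pi_u)_*(b_j\smallfrown\gamma)\big)_j
\end{equation}
is bijective.

Suppose first that $\T$ is trivial. The map \eqref{eqn:duality} is defined over every locally closed subvariety $O\subset\cM_\bu$, and it commutes with the long exact sequences of closed subvarieties. If the bundle is trivial over $O$, then the source is $H_*^{BM}(O)\otimes H_*(\cN^\nil)$ by the K\"unneth formula. In this case the $b_j$ differ from a basis of $H^*(\cN^\nil)$ by an invertible matrix over $H^*(O)$, so the map is bijective. The general case follows from Noetherian induction and the five lemma. For arbitrary $\T$, apply this argument to the approximations $(\C^n\setminus\{0\})^{\dim\T}\times_\T\cB^\nil$ of the Borel construction, which are again Zariski locally trivial over the corresponding approximations for $\cM_\bu$.

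Finally, Corollary \ref{cor:generation} shows that $\theta_\gamma$ is determined by its values on $\pi_\ell^*F_\bl$.
\end{proof}

Let $\gamma_1,\dots,\gamma_m\in H_*^{BM}(\cB^\nil)$ be the basis dual to $b_1,\dots,b_m$. Then
\begin{equation}\label{eqn:expand}
\pi_\ell^*\eta=\sum_j(\gamma_j\star\eta)\,b_j\qquad\text{for all }\eta\in F_\bl .
\end{equation}

\section{The cup product as a convolution operator}\label{sec:cup-is-convolution}

We can now express every entry of the cup product in terms of convolution. The intermediate critical sets contribute only through the map $\Phi_Y^{-1}$.

\begin{theorem}\label{thm:cup-is-convolution}
Let $\omega\in H_G^*(M)$. Then $c^\Phi(\omega)_{\bu\bl}=0$ unless $\bu\leq\bl$. If $\bu\leq\bl$, then for all $\eta\in F_\bl$ and $\beta\in\Lambda_{\bv-\bl}$ we have
\begin{equation}\label{eqn:cup-formula}
c^\Phi(\omega)_{\bu\bl}(\eta\otimes\beta)=\sum_j(\gamma_j\star\eta)\cdot\quo_{P^\bu}\big(\omega|_\bu\cdot\Phi_Y^{-1}(b_j\otimes\beta)\big).
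\end{equation}
In particular, every coefficient $c^\Phi(\omega;\beta,\lambda)$ is convolution with a class on $\cB^\nil_{\bu\bl}$.
\end{theorem}

\begin{proof}
Let $\phi=\Phi^{-1}(\eta\otimes\beta)$. By definition,
\begin{equation}\label{eqn:entry}
c^\Phi(\omega)_{\bu\bl}(\eta\otimes\beta)=\quo_{P^\bu}(\omega|_\bu\cdot\phi|_\bu).
\end{equation}
If $\bu\not\leq\bl$, then Proposition \ref{prop:local-splitting} gives $\Phi_Y(\phi|_\bu)=0$, and so $\phi|_\bu=0$. If $\bu\leq\bl$, then the same proposition and \eqref{eqn:expand} give
\[
\phi|_\bu=\Phi_Y^{-1}(\pi_\ell^*\eta\otimes\beta)=\sum_j(\gamma_j\star\eta)\,\Phi_Y^{-1}(b_j\otimes\beta).
\]
This proves \eqref{eqn:cup-formula}, since $\quo_{P^\bu}$ is $F_\bu$-linear. Applying $1\otimes\lambda$ gives $\sum_jf_j\cdot(\gamma_j\star\eta)$, where the classes $f_j\in F_\bu$ do not depend on $\eta$. This is convolution with $\sum_j\pi_u^*f_j\smallfrown\gamma_j$.
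\end{proof}

For the correspondences which define the generators and their divided powers, the formula has a closed form. In the next statement the pushforward is taken along $\cB^0$ and applied to the coefficients of a polynomial, and $P_D=(P_{D_i})_{i\in I}$.

\begin{proposition}\label{prop:closed-form}
Let $\bv=\bl$ and $\bd=\bl-\bu$. Suppose that $\bd=\be_k$, or that no edge has both ends in the support of $\bd$. Then
\[
c^\Phi(\omega)_{\bu\bl}(\eta)=(\pi_u)_*\big(\pi_\ell^*\eta\cdot\quo_{P_D}(\omega|_\bu)\big).
\]
For $\omega=\prod_ic_{d_i}(V_i^*)^{d_i}$, this entry is exactly $(\pi_u)_*\pi_\ell^*\eta\otimes1$.
\end{proposition}

\begin{proof}
In both cases $\cB^\nil=\cB^0$, so $H^*(\cB)=H^*(\cB^0)$. Let $P'_i=P_{E_i/D_i}$, so that $P^\bu=P_DP'$ on $\cB^0$. For $b\in H^*(\cB^0)$, put $\tilde b=(\pi_u)_*(b\,e_{P'})\in F_\bu\langle\bd\rangle$. We claim that $\tilde b=\Phi_Y^{-1}(b)$.

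The diagonal of $\cB^0\times_{\cM_\bu}\cB^0$ is the transverse zero locus of the natural section of $\bigoplus_i\Hom(D_i^{(1)},E_i/D_i^{(2)})$. Hence $\tilde b(D^*)=b$, which says that $\Phi_Y(\tilde b)_\bl=b$. Now let $0\leq\bd'<\bd$, and choose $i$ with $d_i'<d_i$. The hypothesis implies that the $i$-th polynomial in $P^{\bu+\bd'}$ has degree $r_i-d_i'$. The restriction of $\tilde b$ to $Y\cap S_{\bu+\bd'}$ has degree at most $r_i-d_i$ in each of its $d_i-d_i'$ variables at $i$. After multiplication by $\Delta$ this degree is less than $r_i-d_i'$. Therefore $\Phi_Y(\tilde b)_{\bu+\bd'}=0$, which proves the claim.

Taking $b=\pi_\ell^*\eta$ in \eqref{eqn:entry} gives $c^\Phi(\omega)_{\bu\bl}(\eta)=(\pi_u)_*\big(\pi_\ell^*\eta\cdot\quo_{P_DP'}(e_{P'}\,\omega|_\bu)\big)$, and the formula follows from Lemma \ref{lem:algebra}(1). For the given $\omega$, the polynomial $\omega|_\bu-e_{P_D}$ has degree less than $\sum_id_i^2$ in the variables $z_{i,j}$. It is therefore killed by $\quo_{P_D}$, and so $\quo_{P_D}(\omega|_\bu)=1$.
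\end{proof}

\begin{example}
For adjacent critical sets, $\omega|_\bu$ is a polynomial $\omega(z)$ in one variable. If $\xi=c_1(D_k^*)$, then $\quo_{P_D}(\omega|_\bu)$ is the divided difference $(\omega(z)-\omega(\xi))/(z-\xi)$.
\end{example}

\section{Recovering convolution from the cup product}\label{sec:convolution-is-cup}

In this section we construct a class $\omega$ for each convolution, and then impose relations. The class will vanish below the level of $S_\bu$, and this makes the entry $c^\Psi(\omega)_{\bu\bl}$ easy to compute for any splitting. Throughout, $\bu<\bl\leq\bv$, $\bd=\bl-\bu$ and $n=|\bv-\bu|$.

\subsection{Construction of the class}

\begin{theorem}\label{thm:convolution-is-cup}
There is a linear form $\lambda$ on $\Lambda_{\bv-\bu}$ with the following property. For every properly supported class $\gamma$ on $\cB_{\bu\bl}$, there exists $\omega\in H_G^*(M)$ such that
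\[
c^\Psi(\omega;1,\lambda)\,\eta=\gamma\star\eta
\]
for all $\eta\in F_\bl$ and all splittings $\Psi$.
\end{theorem}

\begin{proof}
Define an $F_\bu$-linear map $\Theta:\cC_\bu\to F_\bu$ by
\[
\Theta(\psi)=\theta_\gamma\big(\text{constant term of }\Phi_Y(\psi)_\bl\big).
\]
Let $P=\pi_\ell^*P^\bl$, and let $P_i^+=z^{v_i-\ell_i}P_i$. By parts (2) and (3) of Lemma \ref{lem:algebra}, $\Theta$ vanishes on the kernel of the ring homomorphism
\[
\rho:\cC_\bu=H_{G_U}^*(Y)\longrightarrow H^*(\cB)\langle\bv-\bl\rangle/K_{P^+}
\]
given by restriction to $Y\cap S_\bl$. The target is a finitely generated $A$-module, and $\rho$ does not depend on $\gamma$. Lemma \ref{lem:represent} gives a monic $g\in A[z]$, independent of $\gamma$, and a class $\kappa\in\cC_\bu$ such that
\begin{equation}\label{eqn:kappa}
\Theta(\psi)=(1\otimes\lambda)(\kappa\psi),\qquad\text{where }\lambda=\Res_g:\Lambda_{\bv-\bu}\to A .
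\end{equation}

Put $\omega=\Phi^{-1}(\kappa)$. By Lemma \ref{lem:general-splitting}(2), $\omega$ vanishes on $M_{n-1}$ and $\omega|_\bu=e_\bu\kappa$. Let $\Psi$ be any splitting and let $\phi=\Psi^{-1}(\eta\otimes1)$. Then $\omega\phi$ also vanishes on $M_{n-1}$, so
\[
e_\bu\,\Psi(\omega\phi)_\bu=(\omega\phi)|_\bu=e_\bu\,\kappa\cdot\phi|_\bu .
\]
Cancelling $e_\bu$ and applying \eqref{eqn:kappa} gives $c^\Psi(\omega;1,\lambda)\eta=\Theta(\phi|_\bu)$. By \eqref{eqn:lift} we have $\phi|_\bl=e_\bl(\eta\otimes1)$, and so $\Phi(\phi)_\bl=\eta\otimes1$. Proposition \ref{prop:local-splitting} now gives $\Phi_Y(\phi|_\bu)_\bl=\pi_\ell^*\eta\otimes1$. Hence $\Theta(\phi|_\bu)=\theta_\gamma(\pi_\ell^*\eta)=\gamma\star\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:convolution-is-cup} shows that (1) implies (3). Taking $\Psi=\Phi$ shows that (3) implies (2). By Theorem \ref{thm:cup-is-convolution}, (2) implies that $L$ is convolution with a class on $\cB^\nil$. This class is properly supported and unique by Proposition \ref{prop:duality}.
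\end{proof}

\begin{remark}
If $\T$ is trivial, then the graded rings $R'[z]/\rho(m_i)$ in the proof of Lemma \ref{lem:represent} vanish in high degree, and we can take $g=z^s$ for any large $s$. The form $\lambda$ is then evaluation on the fundamental class of $\prod_i\Gr(v_i-u_i,\C^s)\subset BG_{\bv-\bu}$.
\end{remark}

\subsection{An explicit class}

Now let $\bv=\bl$. A polynomial $\tau\in\Lambda_\bu\otimes\Lambda_\bd$, evaluated on the Chern roots of $U^*$ and $D^*$, gives a class on $\cB$ which we also call $\tau$. For $\gamma=\tau\smallfrown[\cB^0]$ there is a closed formula for $\omega$.

Choose a monic $g\in A[z]$ which annihilates the Chern roots of the dual tautological bundles on $\cM_{\bu'}$, for all $\bu'\leq\bv$. This is possible because these roots lie in the cohomology of a flag bundle, which is a finitely generated $A$-module. If $\T$ is trivial, one can take $g=z^s$ with $s$ large. Let $w=(w_{i,j})$ be the Chern roots of the $V_i^*$, and define
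\begin{equation}\label{eqn:explicit}
\omega=\sum_J\tau(w_{J^c},w_J)\prod_{(i,j)\in J}g(w_{i,j})\ \in\ \Lambda_\bv=H_G^*(M),
\end{equation}
where $J$ runs over all choices of $d_i$ of the roots at each vertex $i$.

\begin{proposition}\label{prop:explicit}
For every splitting $\Psi$, the coefficient $c^\Psi(\omega;1,\Res_g)$ is convolution with $\tau\smallfrown[\cB^0]$.
\end{proposition}

\begin{proof}
On a stratum $S_{\bu'}$, the roots of $V^*$ are those of $(V/N)^*$ together with those of $N^*$. By the splitting principle and the choice of $g$, only the sets $J$ which consist of roots of $N^*$ contribute to $\omega|_{\bu'}$. There are no such sets if the level is less than $n=|\bd|$, and there is exactly one if $\bu'=\bu$. Hence $\omega$ vanishes on $M_{n-1}$ and $\omega|_\bu=\tau e_g$.

Let $\phi=\Psi^{-1}(\eta)$, $\zeta=\Psi(\omega\phi)_\bu$ and $P=P^\bu$. Then $e_P\zeta=e_g\tau\cdot\phi|_\bu$, and Lemma \ref{lem:algebra}(1) gives
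\[
\Res_g\zeta=\Res_{gP}(e_P\zeta)=\Res_{gP}(e_g\tau\cdot\phi|_\bu)=\Res_P(\tau\cdot\phi|_\bu).
\]
Restricting \eqref{eqn:Y-equals-u} to the stable locus of $Y$ gives $\phi|_\bu(D^*)=\pi_\ell^*\eta$. The result now follows from \eqref{eqn:Gysin}.
\end{proof}

\begin{remark}\label{rem:Wilkin-class}
If one allows classes which are only defined on $Y$, or on $M\times\Gr(\bu,\bl)$, then a class of lower degree suffices. Let $\xi=\prod_ic_{d_i}(D_i^*)^{d_i}$. By parts (1) and (2) of Lemma \ref{lem:algebra}, the constant term of $\quo_P(\tau\xi\cdot\phi|_Y)$ is $\Res_P(\tau\cdot\phi|_\bu)$, which is the same convolution. When $\bd=\be_k$ and $\tau$ is the Euler class $\tau_\cR$ defined below, this is the local cup product with a Thom class times a Chern class used in \cite[Sec.~9]{Wilkin23}.
\end{remark}

\subsection{Restriction to a quiver with relations}

A \emph{relation} $r$ is a linear combination of paths of positive length with a common tail $t(r)$ and head $h(r)$. If $\T$ is nontrivial, we require that it acts on these paths by a common character $\chi_r$. Let $\cR$ be a finite set of relations, and let $\cB(\cR)=\pi_\ell^{-1}(\cM_\bl(\cR))$. Relations pass to subrepresentations, so $\pi_u$ maps $\cB(\cR)$ to $\cM_\bu(\cR)$.

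At a point of $\cB^0$ lying over $\cM_\bu(\cR)$, each relation vanishes on $U$ and has image in $U$. The relations therefore define a section of
\[
\Rel=\bigoplus_{r\in\cR}\Hom(D_{t(r)},U_{h(r)})\otimes\chi_r
\]
on the restriction of $\cB^0$ to $\cM_\bu(\cR)$, and its zero scheme is $\cB^0(\cR)$. The \emph{virtual class} $[\cB^0(\cR)]^{vir}$ is the localised top Chern class of this section \cite[Sec.~14.1]{Fulton98}. Its pushforward to the restriction of $\cB^0$ is $\tau_\cR\smallfrown\pi_u^*[\cM_\bu(\cR)]$, where $\tau_\cR\in\Lambda_\bu\otimes\Lambda_\bd$ is the Euler class of $\Rel$. If $\cM_\bu(\cR)$ is smooth and the zero scheme has the expected codimension, then the virtual class is the fundamental class. This is the situation of \cite[Lem.~9.1]{Wilkin23}.

\begin{proof}[Proof of Theorem \ref{thm:relations}]
(1) The condition is necessary by \eqref{eqn:induced}. For the converse, first note that \eqref{eqn:expand} and the projection formula give
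\begin{equation}\label{eqn:universal}
\gamma\star\iota^*\eta=\sum_j\iota^*(\gamma_j\star\eta)\smallfrown(\pi_u)_*(b_j\smallfrown\gamma)
\end{equation}
in $H_*^{BM}(\cM_\bu(\cR))$, for any properly supported $\gamma$ on $\cB(\cR)$. Suppose that $\gamma\star\iota^*\eta$ is tautological for all $\eta$. The tautological classes form an $F_\bu$-submodule. By Corollary \ref{cor:generation}, it follows that $(\pi_u)_*(b_j\smallfrown\gamma)=\iota^*f_j\smallfrown[\cM_\bu(\cR)]$ for some $f_j\in F_\bu$. Then \eqref{eqn:universal} becomes
\[
\gamma\star\iota^*\eta=\iota^*(\gamma'\star\eta)\smallfrown[\cM_\bu(\cR)],\qquad\text{where }\gamma'=\sum_j\pi_u^*f_j\smallfrown\gamma_j .
\]
Applying Theorem \ref{thm:convolution-is-cup} to $\gamma'$ gives \eqref{eqn:induced}.

(2) Integration over the fibres of the Grassmann bundle $\cB^0$ commutes with base change. Therefore
\begin{align*}
[\cB^0(\cR)]^{vir}\star\iota^*\eta&=(\pi_u)_*\big(\tau_\cR\,\pi_\ell^*\eta\smallfrown\pi_u^*[\cM_\bu(\cR)]\big)\\
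&=\iota^*\big((\tau_\cR\smallfrown[\cB^0])\star\eta\big)\smallfrown[\cM_\bu(\cR)].
\end{align*}
Now apply Theorem \ref{thm:convolution-is-cup} or, when $\bv=\bl$, Proposition \ref{prop:explicit} with $\tau=\tau_\cR$.

(3) In this case $\cM_\bu(\cR)$ is smooth \cite{Nakajima98}. By \cite[Thm.~1.2 and Cor.~1.5]{McGertyNevins18}, its integral $\T$-equivariant cohomology is generated over $A$ by the Chern classes of the tautological bundles. Hence every class is tautological, and (1) applies.
\end{proof}

\begin{remark}
Part (3) covers the lowering generators of \cite{Nakajima98} and the correspondences for their divided powers in \cite{Nakajima01}, for which $\bd$ is a multiple of $\be_k$. It also covers the lowering generators of the Yangian \cite{Varagnolo00}. For the ADHM quiver with framing of rank one, $\cB^\nil(\cR)$ parametrises nested finite subschemes of $\C^2$ which differ only at the origin. So part (3) includes the Heisenberg annihilation operators of \cite{Nakajima97} attached to the class of the origin, for every length $\bd$.

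Equation \eqref{eqn:universal} needs no hypothesis on $\cR$ or $\gamma$. On tautological classes, it writes any convolution as a combination of the fixed cup product coefficients $\eta\mapsto\gamma_j\star\eta$ with weights in $H_*^{BM}(\cM_\bu(\cR))$.
\end{remark}

The next example shows that the condition in part (1) can fail for the fundamental class.

\begin{example}\label{ex:quadric}
Let $\T$ be trivial and $I=\{1,2,3\}$. Take edges $a_0,\dots,a_3$ from $1$ to $\infty$, edges $b_0,\dots,b_3$ from $2$ to $1$, and an edge $c$ from $3$ to $2$. For $\bu=(1,1,0)$ and $\bl=(1,1,1)$, the maps $\pi_u$ and $\pi_\ell$ identify $\cB$, $\cM_\bu$ and $\cM_\bl$ with $\mathbb{P}^3\times\mathbb{P}^3$. Impose the quadratic relations
\[
a_ib_j-a_jb_i\quad(i<j),\qquad a_0b_3-a_1b_2,\qquad b_0c,\qquad b_1c .
\]
Then $\cM_\bu(\cR)$ is the smooth quadric surface $a_0a_3=a_1a_2$ in the diagonal $\mathbb{P}^3$, and $\cB(\cR)\cong\cM_\bl(\cR)$ is the line $a_0=a_1=0$ on it. Thus $[\cB(\cR)]\star1$ is the class of a line. The tautological classes of degree two are the multiples of the hyperplane class, so this convolution is not induced by cup product. Adding the factor $\Gr(\bu,\bl)$ does not help, since it is a point.
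\end{example}

\subsection{The Morse filtration of the singular space}

Classes which are not tautological can be reached by working on $Z=\Rep(Q,\bv,\cR)$ itself. Let $\bv=\bl$. We identify the Borel-Moore homology of a closed subvariety of a smooth variety with cohomology supported on it. For $\gamma\in H_*^{BM}(\cB^\nil)$, formula \eqref{eqn:convolution} then defines \emph{convolution with supports}
\begin{equation}\label{eqn:with-supports}
H_*^{BM}(\cM_\bl(\cR))=H^*\big(\cM_\bl,\cM_\bl\setminus\cM_\bl(\cR)\big)\longrightarrow H_*^{BM}(\cM_\bu(\cR))
\end{equation}
as in \cite[Sec.~2.7]{ChrissGinzburg97}, with no smoothness assumption on $\cM_\bl(\cR)$ or $\cM_\bu(\cR)$.

Let $\omega$, $\kappa$ and $\lambda$ be constructed from $\gamma$ as in Theorem \ref{thm:convolution-is-cup}. By Lemma \ref{lem:general-splitting}(1), $\omega$ lifts uniquely to $H_G^*(M,M_{n-1})$. Its product with a class $\phi\in H_*^{BM,G}(Z)=H_G^*(M,M\setminus Z)$ therefore lies in $H_*^{BM,G}(Z\setminus M_{n-1})$. This product restricts to a class in $H_*^{BM,G}(Z\cap S_\bu)$, which is the term belonging to $\bu$ on the first page of the Morse spectral sequence of $Z$.

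Let $S_\bu^\cR\supset Z\cap S_\bu$ be the closed subset of $S_\bu$ on which $V/N$ satisfies the relations. The proof of Lemma \ref{lem:strata} gives $H_*^{BM,G}(S_\bu^\cR)=H_*^{BM}(\cM_\bu(\cR))\otimes\Lambda_\bd$. We write $(\omega\phi)_\bu$ for the pushforward of the above class to this group.

\begin{theorem}\label{thm:singular}
Let $\cR$ be any finite set of relations. Suppose that $\eta\in H_*^{BM}(\cM_\bl(\cR))$ is the restriction to the stable locus of a class $\phi\in H_*^{BM,G}(Z)$. Then its convolution \eqref{eqn:with-supports} is
\[
\gamma\star\eta=(1\otimes\lambda)(\omega\phi)_\bu .
\]
Such a class $\phi$ exists whenever $\eta$ is the class of an invariant algebraic cycle.
\end{theorem}

\begin{proof}
The restriction of $\omega$ to $(M_n,M_{n-1})$ is the image of $\kappa\in H_G^*(S_\bu)$ under the Thom isomorphism. By the projection formula, $(\omega\phi)_\bu=\kappa\cdot\phi|_{S_\bu}$, where $\phi|_{S_\bu}$ is regarded as a class supported on $S_\bu^\cR$. Write
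\[
\phi|_{S_\bu}=\sum_kh_k\otimes\psi_k,\qquad h_k\in H_*^{BM}(\cM_\bu(\cR)),\quad\psi_k\in\Lambda_\bd .
\]
Similarly, regard $\phi|_Y$ as a class supported on the set where $x|_U$ satisfies the relations. As in \eqref{eqn:Y-equals-u}, both classes are computed by restriction to $\Rep(Q,\bu)^{st}\times\{0\}$, so $\phi|_Y$ is given by the same sum. Restricting to the stable locus of $Y$ gives $\pi_\ell^*\eta=\sum_k\pi_u^*h_k\cdot\psi_k(D^*)$ in the cohomology of $\cB$ with supports in $\pi_u^{-1}(\cM_\bu(\cR))$.

Since $\bv=\bl$, we have $\Theta(\psi)=\theta_\gamma(\psi(D^*))$. The projection formula and \eqref{eqn:kappa} now give
\[
\gamma\star\eta=\sum_k\Theta(\psi_k)\smallfrown h_k=\sum_k(1\otimes\lambda)(\kappa\psi_k)\smallfrown h_k=(1\otimes\lambda)(\omega\phi)_\bu .
\]
If $\eta$ is the class of an invariant subvariety, then we can take $\phi$ to be the class of the closure in $Z$ of its preimage.
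\end{proof}

In Example \ref{ex:quadric}, convolution with supports by $\gamma=[\cB]$ is the pushforward from the line to the quadric, and the homology of the line is spanned by algebraic cycles. Theorem \ref{thm:singular} therefore recovers this convolution from the Morse filtration of $Z$.

\end{document}
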